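\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\def\ma{\mathcal{A}}\def\mf{\mathcal{F}}\def\mg{\mathcal{G}}\def\mh{\mathcal{H}}
\def\mi{\mathcal{I}}\def\mk{\mathcal{K}}\def\ml{\mathcal{L}}\def\mmu{\mathcal{U}}
\def\mx{\mathcal{X}}\def\my{\mathcal{Y}}\def\bs{\setminus}\def\eps{\varepsilon}
\def\E{\mathbb{E}}\def\sh{\mathsf{S}}\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ag}{ag}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{re}{\bf Remark}

\title{\bf A complete intersection theorem for\\ $s$-almost $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

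\begin{abstract}
A family of $k$-subsets of $[n]$ is $s$-almost $t$-intersecting if no member meets more than $s$ others in fewer than $t$ points. We prove that the Ahlswede--Khachatrian theorem, including its description of the extremal families, holds for such families when $s\le\binom{n-k+t-1}{k-t}^{1-\eps}$. The exponent is best possible, and the only restriction on the parameters is that $n-2(k-t)$ exceeds a constant depending on $\eps$. The proof gives a stability and supersaturation theorem that is uniform in $n$, $k$ and $t$. As a further application, we find the exponent of the threshold at which a random subgraph of a generalized Kneser graph keeps its independence number.
\end{abstract}

\section{Introduction}

Throughout, $n$, $k$, $t$ and $s$ are positive integers with $k\ge t+1$ and $n>2k-t$. We write $[n]=\{1,\ldots,n\}$, $\binom{X}{k}$ for the family of $k$-subsets of $X$, and $x_+=\max\{x,0\}$.

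The \textit{generalized Kneser graph} $K(n,k,t)$ joins two members of $\binom{[n]}{k}$ when they share fewer than $t$ points. Its independent sets are the \textit{$t$-intersecting} families. A \textit{Frankl family} is an isomorphic copy of one of
$$\ma_j=\left\{A\in\binom{[n]}{k}: |A\cap[t+2j]|\ge t+j\right\},\qquad 0\le j\le k-t.$$
Put $\alpha=\max_j|\ma_j|$, and call a Frankl family \textit{optimal} if it has size $\alpha$. The Complete Intersection theorem of Ahlswede and Khachatrian \cite{AK97} says that the optimal Frankl families are the largest $t$-intersecting families. The star $\ma_0$ is optimal exactly when $n\ge(t+1)(k-t+1)$.

A family is \textit{$s$-almost $t$-intersecting} if it induces a subgraph of $K(n,k,t)$ of maximum degree at most $s$. The basic question is how large $s$ can be before this relaxation allows a larger family. For $t=1$, Gerbner et al.\ \cite{GLPPS} showed that stars remain extremal for large $n$. Frankl and Kupavskii \cite{FK} and Chau et al.\ \cite{CEFL} found the critical value of $s$ asymptotically, the latter for $k=o(n)$. For general $t$, Liu, Wang and Yao \cite{LWY} proved that stars are extremal when
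$$n\ge (k-t+1)\bigl(t+1+3s^{1/(k-t)}\bigr).$$
All these results concern the range in which stars are optimal. We know of no earlier result for $n<(t+1)(k-t+1)$, even with $s=1$.

Our first theorem covers both ranges. Set
$$\Delta=\binom{n-k+t-1}{k-t}.$$

\begin{thm}\label{main}
For every $\eps>0$ there is a constant $C$ with the following property. If $n\ge 2(k-t)+C$ and $s\le\Delta^{1-\eps}$, then the $s$-almost $t$-intersecting families of maximum size in $\binom{[n]}{k}$ are exactly the optimal Frankl families.
\end{thm}

The conclusion fails for every $s\ge\Delta$, and the condition on $n$ cannot be dropped (Remark \ref{sharp}). For $t\ge C$ that condition is automatic, so the theorem then holds for all $n>2k-t$.

Let $e(\mf)$ be the number of edges of $K(n,k,t)$ inside $\mf$. Theorem \ref{main} comes from the following statement about arbitrary families.

\begin{thm}\label{stab}
For every $\eps>0$ there is a constant $C$ with the following property. If $n\ge2(k-t)+C$ and $k\ge t+C$, then for every $\mf\subseteq\binom{[n]}{k}$ there is an optimal Frankl family $\ma$ such that
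$$|\mf\sd\ma|\le\Delta^{\eps}\left((\alpha-|\mf|)_++\frac{e(\mf)}{\Delta}\right).$$
In particular, $e(\mf)\ge\Delta^{1-\eps}(|\mf|-\alpha)$.
\end{thm}

For $t=1$, more precise inequalities of this kind are due to Das and Tran \cite{DT} and Devlin and Kahn \cite{DK}. For $t\ge2$, supersaturation was studied for large $n$ in \cite{DGS,FKR}. Ellis, Keller and Lifshitz \cite{EKL} proved stability of the Complete Intersection theorem for fixed $t$, with $k/n$ bounded away from $0$ and $1/2$.

Let $K_p(n,k,t)$ be obtained from $K(n,k,t)$ by keeping each edge independently with probability $p$. Bollob\'as, Narayanan and Raigorodskii \cite{BNR} asked when the independence number survives this deletion for $t=1$, and this case is now settled \cite{DT,DK,BKL}. For general $t$, Pokhachevskiy and Raigorodskii \cite{PR} recently found the order of the threshold when $\min\{\binom kt k^2,tk^3\}=o(n)$. We obtain its exponent in a much wider range.

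\begin{thm}\label{random}
Fix $\eps>0$, and let $k-t\to\infty$ and $n-2(k-t)\to\infty$. The following hold with probability tending to $1$.
\begin{enumerate}[\normalfont(i)]
\item If $p\ge\Delta^{-1+\eps}$, then the maximum independent sets of $K_p(n,k,t)$ are exactly the optimal Frankl families.
\item If $p\le\Delta^{-1-\eps}$, then $K_p(n,k,t)$ has an independent set of size $\alpha+1$.
\end{enumerate}
\end{thm}

The main new tool is a randomized form of the pushing-pulling method of Ahlswede and Khachatrian \cite{AK99}, which keeps control of the number of edges while it symmetrizes a family. Coupled random choices also appear in the recent proof of the Complete Intersection theorem by Kupavskii and Shubin \cite{KS}.

Section \ref{prelim} collects notation and tools. We prove a version of Theorem \ref{stab} for shifted families in Section \ref{shifted}, and the theorem itself in Section \ref{general}. Theorems \ref{main} and \ref{random} are deduced in Section \ref{applications}. The binomial and entropy estimates are postponed to Section \ref{inequalities}.

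\section{Preliminaries}\label{prelim}

We use the parameters
$$a=t-1,\qquad b=n-2k+t-1,\qquad d=k-t+1,\qquad \sigma=a+b=n-2d,$$
and always assume $\sigma\ge1$. Write $\overline A=[n]\bs A$. For a pair $(A,B)$ of $k$-sets, the points of $A\cap B$ are \textit{common} and those outside $A\cup B$ are \textit{uncovered}. Adjacency of $A$ and $B$ is equivalent to each of the following: at most $a$ points are common; at most $b$ points are uncovered; $|A\sd B|\ge2d$.

Let $e(\mf,\mg)$ count the ordered adjacent pairs in $\mf\times\mg$. Let $\tau(\mf)$ be the least number of members whose deletion makes $\mf$ $t$-intersecting. We need the following two known results.

\begin{thm}\label{AK}\textnormal{(\cite{AK97})}
A $t$-intersecting family in $\binom{[n]}k$ has at most $\alpha$ members, with equality only for the optimal Frankl families. Moreover, $\ma_r$ is optimal if and only if $ad/\sigma-1\le r\le ad/\sigma$.
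\end{thm}

\begin{lem}\label{LWY}\textnormal{(\cite[Lemma 2.3]{LWY})}
In an $s$-almost $t$-intersecting family, at most $s\binom{2d}{d}$ members have a neighbour in the family.
\end{lem}

For an optimal index $r$, put
$$r'=d-1-r,\qquad m=a+2r+1,\qquad D=\binom{a+r}{r}\binom{b+r'}{r'}.$$
Then $n-m=b+2r'+1$. We call $[m]$ and $[n]\bs[m]$ the two \textit{sides}, and define the \textit{layers}
$$\ml_h=\left\{A\in\binom{[n]}{k}:|A\cap[m]|=t+r+h\right\}.$$
Thus $\ma_r=\bigcup_{h\ge0}\ml_h$, and each member of $\ml_{-1}$ has exactly $D$ neighbours in $\ma_r$.

A \textit{left move} replaces an element $j$ of a set by a non-element $i<j$, and a \textit{right move} is its inverse. A family is \textit{shifted} if it is closed under left moves. The usual shift $\sh_{ij}$ replaces $j$ by $i$ in every member of $\mf$ for which this is possible and gives a set outside $\mf$. Let $V(\mf)$ be the number of left moves leading from a member of $\mf$ to a non-member.

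The \textit{duality} $A\mapsto\{n+1-x:x\notin A\}$ is an isomorphism from $K(n,k,t)$ to $K(n,n-k,b+1)$. It preserves $d$, $\sigma$, $\alpha$, $\Delta$ and shiftedness. It exchanges $a$ with $b$, $r$ with $r'$, and common points with uncovered points.

Part (i) of the next lemma is standard. Part (ii) is an analogue of the sorting argument used in monotonicity testing \cite{GGLRS}.

\begin{lem}\label{shift}
Let $\mf,\mg\subseteq\binom{[n]}k$ and $i<j$. The following hold.
\begin{enumerate}[\normalfont(i)]
\item $e(\sh_{ij}\mf,\sh_{ij}\mg)\le e(\mf,\mg)$. This remains true if we count only pairs with prescribed traces outside $\{i,j\}$, and also if we require in addition that $i$ is not common.
\item Any sequence of shifts takes $\mf$ to a family $\mf'$ with $|\mf\sd\mf'|\le2V(\mf)$. If all moves counted by $V(\mf)$ take place inside an interval $J$, then shifts inside $J$ preserve this property.
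\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix the two traces. If one of the sets contains neither or both of $i,j$, the assertion is immediate. Otherwise let $f_i,f_j$ and $g_i,g_j$ indicate which completions of the traces lie in $\mf$ and $\mg$. The count is one of
$$0,\qquad f_ig_j+f_jg_i,\qquad (f_i+f_j)(g_i+g_j),\qquad (f_i+f_j)(g_i+g_j)-f_ig_i.$$
None of these increases when both pairs of indicators are sorted in decreasing order.

(ii) For distinct $x,y$, let $V_{xy}$ count the members that leave $\mf$ when $y$ is replaced by $x$. Pair each move with its image under the transposition of $i$ and $j$, and use
$$(\max\{f,f'\}-\max\{g,g'\})_++(\min\{f,f'\}-\min\{g,g'\})_+\le(f-g)_++(f'-g')_+.$$
This shows that, for $x,y\notin\{i,j\}$, the shift $\sh_{ij}$ increases none of $V_{xy}$, $V_{ix}+V_{jx}$ and $V_{xi}+V_{xj}$. If $\deg x$ is the number of members containing $x$, then
$$V_{ix}+V_{xj}=V_{ix}+V_{jx}+\deg j-\deg x,$$
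so this sum does not increase either. Finally, $V_{ij}$ becomes zero. Hence $V$ drops by at least $V_{ij}=|\mf\sd\sh_{ij}\mf|/2$, which gives the first assertion. The second follows from the same inequalities, since no point outside $J$ lies between two points of $J$.
\end{proof}

\noindent\textbf{Asymptotic convention.} In the rest of this section and in Sections \ref{shifted}, \ref{general} and \ref{inequalities}, we work along a sequence of triples $(n,k,t)$ with
$$d\to\infty,\qquad\sigma\to\infty,\qquad\sigma/n\to\gamma\in[0,1],$$
and assume $n$ is large. Constants may depend on the sequence. We use Lemma \ref{estimates} freely. In particular,
\begin{equation}\label{basic}
n=\Delta^{o(1)},\qquad D=\Delta^{1-o(1)},\qquad |\ml_{-1}|\ge|\ml_0|\ge\alpha/n.
\end{equation}

\noindent\textbf{Classes and profiles.} Suppose $0<\gamma<1$. Put $\delta=(1-\gamma)/2$ and $\theta=\delta/(1-\delta)$, and let $H$ denote entropy with natural logarithms. Divide $[n]$ into $O(\sqrt n)$ intervals, called \textit{blocks}, of length at most $w=\lceil\sqrt n\rceil$. The \textit{class} of a set $A$ consists of all sets having as many points as $A$ in each block. There are $e^{o(n)}$ classes.

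The \textit{profile} $P_A$ is the density of $A$ in the block containing a uniformly random point of $[n]$. The class of $A$ has size $\exp(n\E H(P_A)+o(n))$. Changing $o(n)$ points of $A$, or splitting boundedly many blocks, changes $P_A$ by $o(1)$ in mean. We may therefore always arrange the hypothesis on blocks in the next lemma.

\begin{lem}\label{class}
Let an ordered set be divided into blocks of length at most $w$. Let $A$ be a subset such that the first $|A|$ points form a union of blocks. Then there is a set $A^+$ with $|A\sd A^+|\le2w$ such that every set in the class of $A^+$ is obtained from $A$ by left moves.
\end{lem}
\begin{proof}
Replace the largest element by the smallest non-element $w$ times, stopping if an initial segment is reached. The resulting set satisfies
$$|A^+\cap[j]|=\min\{|A\cap[j]|+w,\ j,\ |A|\}.$$
Let $A'$ be in its class, and let $j$ lie in the block $(j_0,j_1]$. If $j_1\le|A|$, then $|A'\cap[j]|\ge|A^+\cap[j_1]|-(j_1-j)\ge|A\cap[j]|$. If $j_0\ge|A|$, then $|A'\cap[j]|\ge|A^+\cap[j_0]|\ge|A\cap[j]|$. These inequalities say that $A'$ is obtained from $A$ by left moves.
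\end{proof}

\noindent\textbf{Windows.} Suppose $\gamma=0$. Put $\omega=\lceil\log_2\Delta\rceil$, so that $\sigma=o(\omega)$ and $\omega=o(n)$. The \textit{windows} are the sets of the first $\omega$ points and of the last $\omega$ points of $[n]$ and of each side. A side shorter than $\omega$ is itself a window. Call a set \textit{regular} if every window of length $\omega$ contains at least $\sigma$ of its elements and at least $\sigma$ of its non-elements. Since $2^n=\alpha\Delta^{o(1)}$ and $\sigma=o(\omega)$, we have:
\begin{equation}\label{windows}
\begin{gathered}
\text{at most $\alpha\Delta^{-1+o(1)}$ sets are not regular;}\\
\text{the union of the windows has $\Delta^{o(1)}$ subsets of size at most $2\sigma$.}
\end{gathered}
\end{equation}

\section{Stability for shifted families}\label{shifted}

The aim of this section is the following result.

\begin{prop}\label{S}
For every $\eps>0$ there is $\eta>0$ such that each shifted family $\mf$ with $e(\mf)\le\alpha\Delta^{1-\eps}$ satisfies, for some optimal index $r$,
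$$|\mf\sd\ma_r|\le n^{11}(\alpha-|\mf|)_++\alpha\Delta^{-\eta}.$$
\end{prop}

We first describe the symmetrization. Let $R$ be either empty or the set of the last $b$ points. Let $W(\mf,\ell,v)$ count the ordered adjacent pairs $(A,B)$ in $\mf$ with
$$A\cap B\cap[\ell]=[v],\qquad[\ell]\subseteq A\cup B\subseteq[n]\bs R.$$
Write $W=W^{\rm c}+W^{\rm s}$, where $W^{\rm c}$ counts the pairs in which $\ell+1$ is common.

A \textit{state} is a triple $(\mf,\ell,v)$, where $0\le v\le\min\{a,\ell\}$ and $\mf$ is shifted and invariant under the permutations of $[\ell]$. Put $L=\ell+1$ and $J=[n]\bs([L]\cup R)$. In all our applications $J$ is non-empty. The orbits of the permutations of $[L]$ are
$$O(i,T)=\left\{I\cup T:I\in\binom{[L]}{i}\right\},\qquad T\subseteq[n]\bs[L],\quad|T|=k-i,$$
and $i$ is the \textit{level} of the orbit. An orbit is \textit{full} if it is contained in $\mf$, and \textit{partial} if it meets $\mf$ but is not full. By shiftedness, an orbit is full as soon as one of its members containing $L$ lies in $\mf$. So a partial orbit has $1\le i\le\ell$, and $\mf$ contains exactly its members avoiding $L$. These form a proportion
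$$q_i=(L-i)/L.$$

A step fills some partial orbits, empties the remaining ones, and leaves all other orbits alone. There are two kinds.

\medskip\noindent\textit{Common step} (for $v<a$). Fill the partial orbits of level at most $v$. The result is $(\mf',L,v+1)$.

\medskip\noindent\textit{Split step.} Fill the partial orbits of level at most $v$. For each pair $v<i<j$ with $i+j=L+v$, fill all partial orbits of exactly one of the levels $i$ and $j$, with respective probabilities $(L-i)/(L-v)$ and $(L-j)/(L-v)$.

If $L+v$ is even, we call both the step and the level $(L+v)/2$ \textit{central}. In this case choose $x\in J$ uniformly at random. With probability $\lambda$, fill all partial orbits $O(i,T)$ of the central level with $x\in T$. The parameter $\lambda$ will always be chosen so that each central orbit is filled with probability at most $1/2$. Then apply $\sh_{L+1,x}$ if $x\ne L+1$, and apply shifts inside $J$ until none changes the family. In both cases the result is $(\mf',L,v)$.

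\begin{lem}\label{step}
Each step produces a state, and $|\mf\sd\mf'|\le n^2\Pi$, where $\Pi$ is the total size of the partial orbits. Moreover, the following hold.
\begin{enumerate}[\normalfont(i)]
\item For a common step, $W(\mf',L,v+1)\le W^{\rm c}(\mf,\ell,v)$.
\item For a non-central split step, $\E W(\mf',L,v)\le W^{\rm s}(\mf,\ell,v)$.
\item For a central split step, $\E W^{\rm s}(\mf',L,v)\le W^{\rm s}(\mf,\ell,v)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mg$ be the family after filling and emptying. If $O(i,T)$ meets $\mf$, $i<L$ and $y\in T$, then moving $y$ to $L$ shows that $O(i+1,T\bs\{y\})$ is full. A left move outside $[L]$ takes a full orbit to a full orbit, and a partial orbit to a full or partial orbit of the same level. Hence $\mg$ is shifted, except possibly for moves of $x$ inside $J$ in a central step. We have $|\mf\sd\mg|\le\Pi$, and so $V(\mg)\le k(n-k)\Pi$. The first two assertions now follow from Lemma \ref{shift} (ii).

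(i) A pair counted on the left has both levels at least $v+1$, so it lies in full orbits of $\mf$. Transposing $v+1$ and $L$ turns it into a pair counted on the right.

(ii), (iii) Consider two orbits, of levels $i$ and $j$, containing a pair $(A,B)$ of the kind counted by $W(\cdot,L,v)$. Then $i+j=L+v$. In each such pair $L$ lies in exactly one set, and a proportion $(L-i)/(L-v)$ of the pairs have $L\notin A$. Those pairs which lie in $\mf$ are counted by $W^{\rm s}(\mf,\ell,v)$.

If both orbits are full, then $\mf$ and $\mg$ contain the same pairs. If the first is partial and the second is full, then $\mf$ contains a proportion $(L-i)/(L-v)$ of the pairs. This is at least the probability that the first orbit is filled. The reverse case is symmetric. If both orbits are partial, they are filled together only when they are central and $x$ is common. This proves (ii).

In a central step, the same argument bounds the expected number of pairs of $\mg$ in which $x$ is not common. That number is $W^{\rm s}(\mg',L,v)$, where $\mg'$ is obtained from $\mg$ by transposing $x$ and $L+1$. The shift $\sh_{L+1,x}$ takes $\mg$ and $\mg'$ to the same family. By Lemma \ref{shift} (i), no shift inside $J$ increases $W^{\rm s}(\cdot,L,v)$. This proves (iii).
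\end{proof}

Call a step, whose kind may itself be random, \textit{good} if it fills each partial orbit of level $i$ with probability at least $q_i+n^{-3}$. A good step increases the expected size by at least $n^{-3}\Pi$. Hence, if $\mf'$ is obtained from $\mf$ by a sequence of good steps, then
\begin{equation}\label{movement}
\E|\mf\sd\mf'|\le n^5\bigl(\E|\mf'|-|\mf|\bigr).
\end{equation}
Partial orbits of level at most $v$ are always filled, so they always meet the requirement.

Call a pair $(A,B)$ \textit{extreme} if $A\cap B=[a]$ and $A\cup B=[n-b]$. Our first application of the steps is to families without edges.

\begin{lem}\label{exact}
If $\mf$ is shifted and $t$-intersecting, then $|\mf\sd\ma_r|\le9n^5(\alpha-|\mf|)$ for some optimal index $r$.
\end{lem}
\begin{proof}
A shifted family with an edge contains an extreme pair. Indeed, take an adjacent pair with the least sum of elements. Transposing two points in both sets shows that the common points come first and the uncovered points come last. If fewer than $a$ points were common, a left move to the first non-common point would keep the pair adjacent.

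Let $r$ be the least optimal index, let $r^+\in\{r,r+1\}$ be the greatest, and put $y=n^5(\alpha-|\mf|)$. We claim that there is a family $\mf_1$, invariant under the permutations of $[m]$, with $|\mf\sd\mf_1|\le y$. This is trivial for $a=0$, since then $m=1$.

Let $a\ge1$, so that $r<ad/\sigma$. Take $R=\emptyset$ and $\lambda=1$. From $(\mf,0,0)$, make $a$ common steps and then split steps until $\ell=m$. At a non-central level $i>a$ we have $(L-i)/(L-a)-q_i\ge n^{-2}$. A central step has $L=a+2j$ with $1\le j\le r$. It fills a central orbit with probability $(d-j)/(b+2d-2j)\le1/2$, and
$$\frac{d-j}{b+2d-2j}-\frac{j}{a+2j}=\frac{ad-\sigma j}{L(n-L)}\ge n^{-2}.$$
So all steps are good. By Lemma \ref{step}, the final family has $W(\cdot,m,a)=0$. It has no extreme pair, and is therefore $t$-intersecting. The claim follows from Theorem \ref{AK} and (\ref{movement}).

By duality, $\mf$ is also within distance $y$ of a family invariant under the permutations of $[n]\bs[t+2r^+]$. Let $\Gamma$ be the product of these two permutation groups. Then $|\mf\sd g\mf|\le4y$ for all $g\in\Gamma$. Let $\mf^*$ be the union of the $\Gamma$-orbits in which $\mf$ has density greater than $1/2$. Averaging over $g$ gives $|\mf\sd\mf^*|\le4y$.

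Left moves do not decrease these densities, so $\mf^*$ is shifted. It is also $t$-intersecting, because a random $g\in\Gamma$ takes any two of its members into $\mf$ with positive probability. It now suffices to show that $\mf^*$ is contained in $\ma_r$ or in $\ma_{r^+}$.

Suppose $r^+=r$. If $\mf^*\nsubseteq\ma_r$, then $\mf^*\supseteq\ml_{-1}$. This layer has two members with $(a-1)_++(1-b)_+\le a$ common points, a contradiction.

Suppose $r^+=r+1$, which forces $a,b\ge1$. Describe an orbit by the pair $(|A\cap[m]|,A\cap\{m+1,m+2\})$. If $\mf^*\nsubseteq\ma_r\cup\ma_{r+1}$, then $\mf^*$ contains the orbit $(a+r,\{m+1\})$, which contains an edge. Moreover, $\ma_r\bs\ma_{r+1}$ and $\ma_{r+1}\bs\ma_r$ are the orbits $(a+r+1,\emptyset)$ and $(a+r,\{m+1,m+2\})$, and these are joined by an edge. Hence $\mf^*$ lies in one of the two families.
\end{proof}

Next we show that a large shifted family with few edges is close to a $t$-intersecting one.

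\begin{lem}\label{removal}
For every $\eps\in(0,1)$ there is $\eta>0$ such that each shifted family $\mf$ with $e(\mf)\le\alpha\Delta^{1-\eps}$ satisfies
$$\tau(\mf)\le n^5(\alpha-|\mf|)_++\alpha\Delta^{-\eta}.$$
\end{lem}
\begin{proof}
\textbf{Case 1.} $\gamma=1$.

Delete the members with more than $s=\lceil\Delta^{1-\eps/2}\rceil$ neighbours in $\mf$. There are at most $2\alpha\Delta^{-\eps/2}$ of them. By Lemma \ref{LWY}, it then suffices to delete $s4^d\le\alpha\Delta^{-\eps/2+o(1)}$ more.

\medskip\noindent\textbf{Case 2.} $0<\gamma<1$.

If the assertion fails, then along a subsequence there are such families with $\tau(\mf)\ge\alpha e^{-o(n)}$. A maximal matching in $\mf$ has at least $\tau(\mf)/2$ edges. So $\mf$ has $\alpha e^{-o(n)}$ disjoint edges $(A,B)$ with the class of $A$ and the class of $B$ fixed. Both classes have size at least $\alpha e^{-o(n)}$.

By Lemma \ref{class}, $\mf$ contains two entire classes with almost the same profiles as these. Since $e(\mf)\le\alpha\Delta^{1-\eps}$, Lemma \ref{twoclasses} shows that, along a further subsequence, $(P_A,P_B)$ concentrates on $(\delta,\delta)$ and $(1-\delta,1-\delta)$.

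For one of these edges, let $S$ and $Z$ be the sets of common and uncovered points. Then $P_S-P_Z=P_A+P_B-1$ and $\E(P_S+P_Z)\le\sigma/n$. Hence $(P_A,P_S,P_Z)$ concentrates on $(1-\delta,\gamma,0)$ and $(\delta,0,\gamma)$.

We have $B=(\overline A\cup S)\bs Z$. Left moves of $S$ inside $A$, and right moves of $Z$ inside $\overline A$, are left moves of $B$ that keep it adjacent to $A$. Apply Lemma \ref{class} to $S\subseteq A$, and to $Z\subseteq\overline A$ with the order reversed. As $\gamma/(1-\delta)=1-\theta$, we find that $A$ has at least
$$\exp\bigl(n(1-\delta)H(\theta)-o(n)\bigr)=\Delta e^{-o(n)}$$
neighbours in $\mf$. Thus $e(\mf)\ge\alpha\Delta e^{-o(n)}$, a contradiction.

\medskip\noindent\textbf{Case 3.} $\gamma=0$.

Put $\rho=n/\sigma$ and $\xi=\eps/12$, and note that $\rho^\sigma=\Delta^{1+o(1)}$. We make the common steps at random times. Different choices of these times are charged to disjoint parts of the edge count, and this gives the saving in the next claim.

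\begin{cl}\label{process}
For either choice of $R$ and every shifted $\mf$, there is a random sequence of good steps, ending in a shifted family $\mf'$ and declared a success or a failure, such that failure has probability at most $\Delta^{-\xi^2/20}$ and
$$\E\bigl[W(\mf',a,a)\mathbf 1_{\rm success}\bigr]\le\rho^{-a}\Delta^{3\xi}\,W(\mf,0,0).$$
\end{cl}
\begin{proof}
Set $v_0=\lceil\xi\sigma\rceil$. If $a\le v_0$, no step is needed. Otherwise set $\ell_0=n\rho^{-\xi}$ and $\ell_1=\lfloor\xi n/12\rfloor$. Begin at $(\mf,0,0)$ with $v_0$ common steps. After that, make a common step with probability
$$\pi=\begin{cases}v_0/(4L)&\text{if $\ell+v$ is odd and $L\ge\ell_0$,}\\0&\text{otherwise,}\end{cases}$$
and a split step with probability $1-\pi$. In central steps use $\lambda=|J|/(|J|+\sigma)$. Stop with success when $v=a$, and with failure when $\ell=\ell_1$ and $v<a$.

\smallskip\textit{The steps are good.} We have $\pi\le v/(4L)$. At a non-central level $i>v$,
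$$(1-\pi)\frac{L-i}{L-v}-q_i\ge q_i\frac{v}{2L}\ge n^{-3}.$$
A central orbit $O(i,T)$ has $2|T|=n-L+a-b-v$, and hence $-2\sigma\le2|T\cap J|-|J|\le\sigma$. So a split step fills it with probability between $1/2-3\sigma/n$ and $1/2$. Since $L\le\ell_1$, we have $3\sigma/n\le v/(4L)$. As $q_i=1/2-v/(2L)$, the overall probability of filling exceeds $q_i$ by at least $v/(4L)-\pi/2\ge v/(8L)$.

\smallskip\textit{Failure is unlikely.} After the initial steps, one of any two consecutive states has $\ell+v$ odd. On failure, the values of $\pi$ encountered therefore sum to at least
$$\frac{v_0}{8}\bigl(\ln(\ell_1/\ell_0)-O(1)\bigr)=\left(\frac{\xi^2}{8}+o(1)\right)\ln\Delta.$$
The quantity $2^{-v}\prod(1-\pi/2)^{-1}$, with the product over the past steps after the initial ones, is a martingale. So failure has probability at most $2^\sigma\Delta^{-\xi^2/16+o(1)}\le\Delta^{-\xi^2/20}$.

\smallskip\textit{Few pairs remain.} Consider the tree of possible sequences of kinds of steps. The sequence is independent of the random choices made inside the steps. Label each node with the conditional expectation of $W$ at that node, using $W^{\rm s}$ instead if the last step was central. A central step is never followed by a common step. Hence, by Lemma \ref{step}, the labels of the children of a node sum to at most its own label. The labels of the leaves therefore sum to at most $W(\mf,0,0)$.

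A successful leaf needs $a-v_0$ randomly chosen common steps, each of probability at most $\rho^{-(1-\xi)}$. So it has probability at most $\rho^{-a}\Delta^{2\xi+o(1)}$. Writing $\ell$ for the final time, we obtain
$$\E\bigl[W(\mf',\ell,a)\mathbf 1_{\rm success}\bigr]\le\rho^{-a}\Delta^{2\xi+o(1)}W(\mf,0,0).$$
If $|R|=b$, then $W(\mf',a,a)=W(\mf',\ell,a)$, and we are done. Let $R=\emptyset$. By shiftedness, the number of pairs with common set $[a]$ and uncovered set $Z$ does not decrease under right moves of $Z$. Its average over all $b$-sets $Z\subseteq[n]\bs[a]$ is thus at most its average over $Z\subseteq[n]\bs[\ell]$. Hence
$$W(\mf',a,a)\le\binom{n-a}{b}\binom{n-\ell}{b}^{-1}W(\mf',\ell,a)\le2^\sigma W(\mf',\ell,a),$$
and the claim follows.
\end{proof}

Apply Claim \ref{process} to $\mf$ with $R=\emptyset$. Then apply it to the dual of the resulting family, taking for $R$ the last $a$ points. The quantity bounded in the first application is the initial count in the second. Let $\mf''$ be the final family, dualized back, and let $X$ be its number of extreme pairs. Then
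$$\E\bigl[X\mathbf 1_{\text{both succeed}}\bigr]\le2\rho^{-\sigma}\Delta^{6\xi}e(\mf)\le\alpha\Delta^{-\eps/2+o(1)}.$$

Let $A\in\mf''$ be regular, with a neighbour $B\in\mf''$. Let $S$ consist of the first $a$ elements of $A$, and $Z$ of its last $b$ non-elements. They lie in the first and the last window of $[n]$, so $S$ precedes $Z$.

The set $B'=(\overline A\cup S)\bs Z$ is obtained from $B$ by left moves: move the common points to the first elements of $A$, move the uncovered points to its last non-elements, and then move the remaining points of $Z$ to $S$. Let $A'$ be obtained from $A$ by moving $S$ to $[a]$ and the non-elements $Z$ to the last $b$ positions. Then $(A',B')$ is an extreme pair in $\mf''$. Also $A\sd A'$ has at most $2\sigma$ points, all in the windows. By (\ref{windows}),
$$\tau(\mf'')\le\Delta^{o(1)}(X+\alpha/\Delta).$$

On failure we use $\tau(\mf'')\le2^n=\alpha\Delta^{o(1)}$. Altogether $\E\tau(\mf'')\le\alpha\Delta^{-2\eta}$ for some $\eta>0$. Theorem \ref{AK} gives $|\mf''|\le\alpha+\tau(\mf'')$. Therefore, by (\ref{movement}),
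$$\tau(\mf)\le\E|\mf\sd\mf''|+\E\tau(\mf'')\le n^5(\alpha-|\mf|)+(n^5+1)\alpha\Delta^{-2\eta},$$
which completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{S}]
We may assume $\eps<1$. Delete $\tau(\mf)$ members to make $\mf$ $t$-intersecting, and shift what remains. The result is a shifted $t$-intersecting subfamily of $\mf$. Apply Lemma \ref{exact} to it, and bound $\tau(\mf)$ by Lemma \ref{removal}.
\end{proof}

\section{Proof of Theorem \ref{stab}}\label{general}

We undo the shifts one at a time. Each reversal may lose a factor polynomial in $n$, and the following local statement recovers that loss.

\begin{prop}\label{local}
Fix $\eps,\zeta>0$. Let $\ma$ be an optimal Frankl family, $\mx\subseteq\binom{[n]}k\bs\ma$ and $\my\subseteq\ma$. If $|\mx|\le\alpha\Delta^{-\zeta}$ and $|\my|\le(1+\Delta^{-\zeta})|\mx|$, then
$$e(\mx,\ma\bs\my)\ge\Delta^{1-\eps}|\mx|.$$
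\end{prop}
\begin{proof}
Suppose the conclusion fails along a subsequence, with $\ma=\ma_r$. Apply the same shifts to $\ma\cup\mx$ and $\ma\bs\my$. This preserves $|\mx|$ and $|\my|$, and does not increase $e(\ma\cup\mx,\ma\bs\my)=e(\mx,\ma\bs\my)$. So we may assume that both families are shifted.

Write $\mx_h=\mx\cap\ml_h$. Counting left moves between consecutive layers gives, for every non-empty layer with $h<0$,
\begin{equation}\label{density}
\frac{|\mx_h|}{|\ml_h|}\le\frac{|\mx_{-1}|}{|\ml_{-1}|}\le\frac{|\mx|}{|\ml_0|}.
\end{equation}

A counterexample can be enlarged. Take $N$ independent uniformly random permutations preserving both sides. Let $\mx^*$ and $\my^*$ be the unions of the images of $\mx$ and $\my$. Then $|\my^*|\le N|\my|$ and, using (\ref{density}),
\begin{equation}\label{amplify}
e(\mx^*,\ma\bs\my^*)\le N|\mx|\Delta^{1-\eps},\qquad
\E|\mx^*\cap\ml_h|\ge N|\mx_h|\left(1-\frac{N|\mx|}{|\ml_0|}\right).
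\end{equation}

\medskip\noindent\textbf{Case 1.} $\gamma=1$.

By Lemma \ref{shift} (i), a left move does not increase the number of neighbours of a set in $\ma$. So every member of $\mx$ has at least $D$ neighbours in $\ma$. Since $|\my|\le2\alpha\Delta^{-\zeta}\le D/2$, we get $e(\mx,\ma\bs\my)\ge D|\mx|/2$, a contradiction.

\medskip\noindent\textbf{Case 2.} $0<\gamma<1$.

Choose blocks refining the two sides, and choose $h<0$ with $|\mx_h|\ge|\mx|/n$. Passing to a subsequence, we may assume that $|h|=\Omega(n)$ or $|h|=o(n)$.

Suppose first that $|h|=\Omega(n)$. Take $N=\lfloor|\ml_0|/(4|\mx|)\rfloor$ in (\ref{amplify}). For some outcome, $\mx^*\cap\ml_h$ and $\ml_0\bs\my^*$ both have size at least $\alpha e^{-o(n)}$, and at most $\alpha\Delta^{1-\eps}$ edges join them. Shift both families inside each side. In each family take a member of its most popular class, and apply Lemma \ref{class} on each side.

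This gives classes $\mk\subseteq\ml_h$ and $\mk'\subseteq\ml_0$, both of size at least $\alpha e^{-o(n)}$, with $e(\mk,\mk')\le\alpha\Delta^{1-\eps}$. Their profiles differ by $\Omega(1)$ in mean. This contradicts Lemma \ref{twoclasses}.

Now suppose $|h|=o(n)$. In the same way, Lemma \ref{class} gives a class $\mk\subseteq\mx_h$ with $|\mk|\ge|\mx|e^{-o(n)}$. Write $\widetilde A=A\sd[m]$. For $A\in\mk$, the set $\widetilde A$ has $r+|h|$ and $r'+|h|$ points in the two sides. For $B\in\ml_0$, the set $\widetilde B$ has $r$ and $r'$ points there.

Fix $A\in\mk$, and choose $B\in\ml_0$ uniformly among the sets minimizing $|\widetilde A\cap\widetilde B|$. The minimum is $(|h|-a-1)_++(|h|-b-1)_+$. At most one of these terms is non-zero, so the minimum is less than $|h|$. Hence $|A\sd B|\ge2d$, and $B$ is adjacent to $A$.

There are $De^{o(n)}$ choices for $B$. Apart from a possible side of length $o(n)$, the set $\widetilde B$ is chosen on each side as a uniform subset of prescribed size of the complement of $\widetilde A$. By Chebyshev's inequality in the blocks, for most choices $P_{\widetilde B}$ is within $o(1)$ of $\theta(1-P_{\widetilde A})$ in mean. So some class $\mk'\subseteq\ml_0$ with such a profile contains $\Delta e^{-o(n)}$ neighbours of $A$.

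We have $\E P_{\widetilde A}=\delta+o(1)$. Lemma \ref{jensen} therefore gives
$$\ln|\mk'|\ge\theta\ln|\mk|+(1-\theta)\ln\alpha-o(n)\ge\ln|\mx|+\Omega(n),$$
and so $|\my|\le|\mk'|/2$. The bipartite graph between two classes is biregular. Thus
$$e(\mx,\ma\bs\my)\ge\tfrac12e(\mk,\mk')\ge|\mx|\Delta e^{-o(n)},$$
a contradiction.

\medskip\noindent\textbf{Case 3.} $\gamma=0$.

Let $\eta$ be given by Proposition \ref{S} for $\eps$. Decreasing $\zeta$ only weakens the hypotheses, so assume $\zeta<\min\{\eta,1\}$. Choose $N$ such that $x=N|\mx|$ lies between $\alpha\Delta^{-\zeta}$ and $2\alpha\Delta^{-\zeta}$. Apply (\ref{amplify}), shift again, and keep the names $\mx$ and $\my$. Now
$$(1-\Delta^{-\zeta+o(1)})x\le|\mx|\le x,\qquad|\my|\le(1+\Delta^{-\zeta})x,\qquad e(\mx,\ma\bs\my)\le\alpha\Delta^{1-\eps},$$
and (\ref{density}) holds. We shall construct a family that is almost shifted and contradicts Proposition \ref{S}.

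Let $\mmu$ consist of the $k$-sets $A\notin\ma$ that are adjacent to some $B\in\mx$, or satisfy $|A\sd B|=2$ for some $B\in\my$.

\begin{cl}\label{fewbad}
$|\mx\cap\mmu|\le x\Delta^{-\zeta+o(1)}$.
\end{cl}
\begin{proof}
Inside each side, $\mx$ is closed under left moves and $\my$ under right moves. Let a regular set $A$ be adjacent to $B\in\mx$. On each side, move the common points to the first elements of $A$ and the uncovered points to its last non-elements. This gives a member of $\mx$ that differs from $\overline A$ in at most $\sigma$ points, all in the windows. By (\ref{windows}),
$$|\mmu|\le\Delta^{o(1)}(|\mx|+\alpha/\Delta)+n^2|\my|\le\alpha\Delta^{-\zeta+o(1)}.$$

Next, $\mmu$ is closed under right moves inside each side. Indeed, let such a move replace $i$ by $j$ in $A$, and let $B$ witness $A\in\mmu$. If $B\in\mx$ contains $j$ but not $i$, or if $B\in\my$ contains $i$ but not $j$, transpose $i$ and $j$ in $B$ to obtain a new witness. In all other cases $B$ is still a witness.

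The moves inside the sides make each layer a distributive lattice. By the FKG inequality \cite{FKG}, an up-set and a down-set in a finite distributive lattice are negatively correlated under the uniform measure. Together with (\ref{density}), this gives
$$|\mx\cap\mmu|\le\sum_{h<0}\frac{|\mx_h|}{|\ml_h|}|\mmu\cap\ml_h|\le\frac{|\mx||\mmu|}{|\ml_0|}\le x\Delta^{-\zeta+o(1)},$$
where the sum runs over the non-empty layers.
\end{proof}

Put $\mh=(\ma\bs\my)\cup(\mx\bs\mmu)$. There is no edge inside $\mx\bs\mmu$, so
$$e(\mh)\le\alpha\Delta^{1-\eps},\qquad|\mh|\ge\alpha-x\Delta^{-\zeta+o(1)},\qquad x/2\le|\mh\sd\ma|\le3x.$$
A left move out of $\mh$ must start in $\mx\bs\mmu$. It cannot end in $\my$, so it ends in $\mx\cap\mmu$. Hence $V(\mh)\le n^2|\mx\cap\mmu|=o(x)$.

By Lemma \ref{shift}, shifting $\mh$ changes only $o(x)$ members and does not increase the number of edges. Proposition \ref{S} now gives an optimal index $j$ with $|\mh\sd\ma_j|=o(x)$. Thus $0<|\ma\sd\ma_j|\le4x$, contrary to Lemma \ref{estimates} (i).
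\end{proof}

The next lemma is a quantitative form of the connectivity argument by which Ahlswede and Khachatrian \cite{AK97} undo a shift.

\begin{lem}\label{unshift}
Suppose $|\sh_{ij}\mf\sd\ma|\le y$ for an optimal Frankl family $\ma$. Then some optimal Frankl family $\ma'$ satisfies $|\mf\sd\ma'|\le5n(y+e(\mf)/D)$.
\end{lem}
\begin{proof}
Let $\phi$ transpose $i$ and $j$. By changing at most $y$ members of $\mf$, we obtain a family $\mf^*$ with as many members as $\ma$ in each orbit of $\phi$. If $\phi\ma=\ma$, then $\mf^*=\ma$, and we are done.

Otherwise exactly one of $i,j$ lies in the $m$-set $M$ defining $\ma$. Let $\mk$ consist of the sets having $a+r$ of the $a+2r$ points of $M\bs\{i,j\}$, having $r'$ of the $b+2r'$ points of $\overline M\bs\{i,j\}$, and avoiding $i$ and $j$. For $T\in\mk$, the family $\mf^*$ contains exactly one of $T\cup\{i\}$ and $T\cup\{j\}$. This defines a partition $\mk=\mk_i\cup\mk_j$. On all other sets, $\mf^*$ agrees with both $\ma$ and $\phi\ma$.

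Join $T,T'\in\mk$ if $|T\cap T'|=a$. This $D$-regular graph is the direct product of the disjointness graphs on $\binom{[a+2r]}{r}$ and $\binom{[b+2r']}{r'}$. The first factor has eigenvalues $(-1)^u\binom{a+r-u}{r-u}$ for $0\le u\le r$, where $u=0$ occurs once \cite{Lov}, and similarly for the second. Since $a=0$ forces $r=0$ and $b=0$ forces $r'=0$, all non-trivial eigenvalues of the product are at most $(1-1/n)D$.

Hence at least $D|\mk_i||\mk_j|/(n|\mk|)$ edges join $\mk_i$ to $\mk_j$. Each gives an edge of $\mf^*$, and all but $yD$ of these lie in $\mf$. Therefore $\min\{|\mk_i|,|\mk_j|\}\le2n(y+e(\mf)/D)$, and one of $\ma$ and $\phi\ma$ is as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stab}]
We may assume $\eps<1$. If no constant $C$ works, there is a sequence of counterexamples satisfying our asymptotic convention. So it suffices to prove the inequality for large $n$ along such a sequence.

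Let $\dist(\mf)$ be the least value of $|\mf\sd\ma|$ over the optimal Frankl families, and put $\df(\mf)=(\alpha-|\mf|)_++e(\mf)/\Delta$. We first show that, for each fixed $\zeta>0$,
\begin{equation}\label{bootstrap}
\dist(\mf)\le\alpha\Delta^{-\zeta}\quad\text{implies}\quad\dist(\mf)\le\Delta^{\eps/4}\df(\mf).
\end{equation}
We may assume $\zeta\le\eps/5$. For a nearest $\ma$, put $\mx=\mf\bs\ma$ and $\my=\ma\bs\mf$. If $|\my|>(1+\Delta^{-\zeta})|\mx|$, then $|\mx|+|\my|\le3\Delta^\zeta(\alpha-|\mf|)$. Otherwise Proposition \ref{local} gives $|\mx|+|\my|\le3|\mx|\le3\Delta^{\eps/5-1}e(\mf)$. This proves (\ref{bootstrap}).

Suppose $\df(\mf)\le\alpha\Delta^{-\eps/2}$. Let $\mf=\mf_0,\mf_1,\ldots,\mf_u$ be obtained by successive shifts, with $\mf_u$ shifted. The quantity $\df$ does not increase along this sequence. By Proposition \ref{S}, there is a fixed $\zeta\in(0,\eps/4]$ with $\dist(\mf_u)\le\alpha\Delta^{-\zeta}$.

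If $\dist(\mf_{i+1})\le\alpha\Delta^{-\zeta}$, then Lemma \ref{unshift} gives $\dist(\mf_i)\le\alpha\Delta^{-\zeta/2}$. By (\ref{bootstrap}), this improves to $\dist(\mf_i)\le\alpha\Delta^{-\eps/4}\le\alpha\Delta^{-\zeta}$. Backward induction and (\ref{bootstrap}) now give $\dist(\mf)\le\Delta^{\eps/4}\df(\mf)$.

Suppose next that $\df(\mf)>\alpha\Delta^{-\eps/2}$. If $|\mf|\le2\alpha$, then $\dist(\mf)\le3\alpha\le\Delta^\eps\df(\mf)$. Finally, let $|\mf|>2\alpha$. A subfamily of size $2\alpha$ has distance at least $\alpha$ from every optimal Frankl family. By the first part, it has more than $\alpha\Delta^{1-\eps/2}$ edges. Averaging over these subfamilies gives
$$e(\mf)\ge\left(\frac{|\mf|}{2\alpha}\right)^2\alpha\Delta^{1-\eps/2}\ge\frac12|\mf|\Delta^{1-\eps/2}.$$
Since $\dist(\mf)\le2|\mf|$, the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{random}}\label{applications}

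\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\mf$ be $s$-almost $t$-intersecting with $|\mf|\ge\alpha$. Let $C_0$ be the constant of Theorem \ref{stab} for $\eps/2$, and take $C\ge C_0$ sufficiently large.

\medskip\noindent\textbf{Case 1.} $k-t\ge C_0$.

Let $\ma$ be given by Theorem \ref{stab}. Every edge of $\mf$ has an end outside $\ma$, so $e(\mf)\le s|\mf\bs\ma|$. Hence $|\mf\sd\ma|\le\Delta^{-\eps/2}|\mf\sd\ma|$, which forces $\mf=\ma$.

\medskip\noindent\textbf{Case 2.} $q:=k-t<C_0$.

Here $n$ is large in terms of $q$ and $\eps$. By (\ref{vandermonde}) we have $\alpha\ge D\ge\Delta/d=\Omega(n^q)$, while $s=o(n^q)$. So by Lemma \ref{LWY}, the family $\mi$ of members without a neighbour in $\mf$ has size $\Omega(n^q)$. Fix $A_0\in\mi$. The sets $A\sd A_0$ with $A\in\mi$ have size at most $2q$.

We use a standard sunflower argument (cf.\ \cite{DEF}). A family of $u$-sets without a sunflower of $4q+1$ petals, each of size at least $q$, has $O(n^{q-1})$ members. This is trivial for $u<q$. For $u\ge q$, some $4qu$ points meet every member, and we apply induction to their links.

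Consequently there are $A_1,\ldots,A_{4q+1}\in\mi$ and a set $T$ such that the sets $A_i\sd T$ are pairwise disjoint, with sizes between $q$ and $2q$. Let $B\in\mf$. Then $|B\sd A_i|\le2q$ for all $i$, so $|B\sd T|\le4q$. Thus $B\sd T$ misses some $A_i\sd T$, and
$$|B\sd T|+q\le|B\sd A_i|\le2q.$$
Any two members of $\mf$ therefore differ in at most $2q$ points. So $\mf$ is $t$-intersecting, and Theorem \ref{AK} applies.
\end{proof}

\begin{re}\label{sharp}
Adding one member of $\ml_{-1}$ to an optimal $\ma_r$ gives a family of size $\alpha+1$ with exactly $D\le\Delta$ edges. So the conclusion of Theorem \ref{main} fails for $s\ge\Delta$, and the exponent of $\Delta$ in the supersaturation bound of Theorem \ref{stab} is best possible. For fixed $\sigma$ we have $D=O(d^\sigma)$ and $\Delta=\Theta(d^{\sigma+1})$, so $C$ must tend to infinity as $\eps\to0$. For $t=1$ and $n=2k+1$, even $s=1$ is too large, as $\binom{[2k]}{k}$ shows.

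Our proof does not determine the factor $\Delta^{o(1)}$ in the critical value of $s$, and it gives no explicit value of $C$.
\end{re}

\begin{proof}[\bf Proof of Theorem \ref{random}]
(i) Let $|\mf|\ge\alpha$ and $\dist(\mf)=x\ge1$. By Theorem \ref{stab}, $e(\mf)\ge\Delta^{1-\eps/2}x$. There are at most $2^n$ Frankl families, and hence at most $2^{n(x+1)}$ such families $\mf$. As $n=\Delta^{o(1)}$, the probability that any of them is independent is at most
$$\sum_{x\ge1}2^{n(x+1)}\exp(-\Delta^{\eps/2}x)=o(1).$$

(ii) The family of size $\alpha+1$ in Remark \ref{sharp} is independent with probability at least $1-p\Delta=1-o(1)$.
\end{proof}

\section{Inequalities concerning binomial coefficients and entropy}\label{inequalities}

Put $D_j=\binom{a+j}{j}\binom{b+d-1-j}{d-1-j}$ for $0\le j\le d-1$. Vandermonde's identity gives $\sum_jD_j=\Delta$. Moreover $D_j-D_{j-1}$ has the sign of $ad-\sigma j$, so an optimal index maximizes $D_j$. Thus, for all parameters,
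\begin{equation}\label{vandermonde}
\Delta/d\le D\le\Delta.
\end{equation}

\begin{lem}\label{estimates}
Under the asymptotic convention, the following hold.
\begin{enumerate}[\normalfont(i)]
\item The relations \textnormal{(\ref{basic})} hold. If $r$ and $r+1$ are both optimal, then $|\ma_r\sd\ma_{r+1}|\ge\alpha/(4n)$.
\item If $\gamma=1$, then $4^d=\Delta^{o(1)}$ and $\alpha=\Delta^{1+o(1)}$.
\item If $0<\gamma<1$, then $\ln\alpha=nH(\delta)+o(n)$ and $\ln\Delta=n(1-\delta)H(\theta)+o(n)$.
\item If $\gamma=0$, then $\ln\Delta=(1+o(1))\sigma\ln(n/\sigma)$ and $2^n=\alpha\Delta^{o(1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\Delta=\binom{d+\sigma}{d-1}$ with $d+\sigma\ge n/2$. Hence $\Delta$ eventually exceeds every fixed power of $n$, and (\ref{vandermonde}) gives $D=\Delta^{1-o(1)}$. The numbers $|\ml_h|=\binom{m}{r-h}\binom{n-m}{r'-h}$ are non-increasing for $h\ge-1$, which gives the rest of (\ref{basic}). The members of $\ml_0$ avoiding $m+1$ and $m+2$ lie outside $\ma_{r+1}$, and they form at least a quarter of $\ml_0$.

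(ii) Here $\ln\Delta=(1+o(1))d\ln(n/d)$, and $D\le\alpha\le n|\ml_0|\le n\binom{n}{d-1}\le n2^d\Delta$.

(iii) By Theorem \ref{AK}, $r=md/n+O(1)$ and $r'=(n-m)d/n+O(1)$. Apply Stirling's formula to $|\ml_0|$ and $\Delta$.

(iv) The first assertion follows from $\Delta=\binom{n-d}{\sigma+1}$. For the second, use $\alpha\ge|\ma_0|\ge\binom{2d-1}{d-1}\ge2^{n-\sigma}/(2n)$.
\end{proof}

For the rest of the section, let $0<\gamma<1$.

\begin{lem}\label{jensen}
If a random variable $P\in[0,1]$ has mean $\delta+o(1)$, then
$$\E H(\theta(1-P))\ge\theta\,\E H(P)+(1-\theta)H(\delta)-o(1).$$
\end{lem}
\begin{proof}
The function $H(\theta y)-\theta H(y)$ has second derivative $\frac{\theta}{y(1-y)}-\frac{\theta}{y(1-\theta y)}\ge0$. Its value at $y=1-\delta$ is $(1-\theta)H(\delta)$. Apply Jensen's inequality.
\end{proof}

For a distribution $Q$ on $\{0,1\}^2$, let $\ag(Q)$ be the probability that the two coordinates agree. For $0<\kappa\le1$, put
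$$\Lambda_\kappa(p,p')=\max_Q\bigl(H(Q)+\ag(Q)\ln\kappa\bigr),$$
where $Q$ ranges over the distributions whose coordinates have means $p$ and $p'$. By strict concavity, the maximizer $Q_\kappa(p,p')$ is unique and continuous in $(\kappa,p,p')$.

The next inequality is a form of the concavity behind the strong reverse small-set expansion theorem; see Yu \cite{Yu}. We include a direct proof.

\begin{lem}\label{tangent}
For $0<\kappa<1$ there is $\mu>0$ such that
$$G(p,p')=\Lambda_\kappa(p,p')-\mu H(p)-\mu H(p')$$
attains its minimum on $[0,1]^2$ at $(\delta,\delta)$.
\end{lem}
\begin{proof}
For $(p,p')\in(0,1)^2$, the maximizer gives $(x,y)$ probability proportional to $\kappa^{\mathbf 1[x=y]}e^{ux+u'y}$, for unique reals $u$ and $u'$. We have $\partial\Lambda_\kappa/\partial p=-u$ and
$$\ln\frac{p}{1-p}=u-\chi(u'),\qquad\text{where}\quad\chi(u)=\ln\frac{\kappa+e^u}{1+\kappa e^u},$$
and symmetrically for $p'$. The function $\chi$ is odd and bounded. Its derivative
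$$\chi'(u)=\frac{1-\kappa^2}{1+\kappa^2+2\kappa\cosh u}$$
lies in $(0,1)$ and is strictly decreasing for $u>0$.

Define $u_0>0$ by $u_0-\chi(u_0)=\ln\frac{1-\delta}{\delta}$. Put $c=\chi(u_0)/u_0\in(0,1)$ and $\mu=1/(1-c)$. Then
$$\frac{\partial G}{\partial p}=\mu\bigl(cu-\chi(u')\bigr),\qquad\frac{\partial G}{\partial p'}=\mu\bigl(cu'-\chi(u)\bigr).$$
Since $\chi$ is bounded, $\partial G/\partial p$ tends to $-\infty$ as $p\to0$ and to $+\infty$ as $p\to1$, uniformly in $p'$. The same holds with $p$ and $p'$ exchanged. So the continuous function $G$ has its minimum in the interior.

At a critical point, $c(u-u')=\chi(u')-\chi(u)$, which forces $u=u'$. Then $cu=\chi(u)$, so $u\in\{0,\pm u_0\}$. Along the diagonal, $G$ decreases as $u$ goes from $0$ to $u_0$. The minimum is therefore at $u=\pm u_0$. These are the points $(1-\delta,1-\delta)$ and $(\delta,\delta)$, where $G$ takes equal values.
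\end{proof}

\begin{lem}\label{twoclasses}
Let $\mk$ and $\mk'$ be classes of $k$-sets, each of size at least $\alpha e^{-o(n)}$. Along a subsequence, one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $e(\mk,\mk')\ge\alpha\Delta e^{-o(n)}$.
\item The joint law of their profiles converges to a law supported on $\{(\delta,\delta),(1-\delta,1-\delta)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Pass to a subsequence along which the two profiles converge jointly in law to $(P,P')$. Then $\E H(P)\ge H(\delta)$ and $\E H(P')\ge H(\delta)$. By Jensen's inequality, $\E|2P-1|\le\gamma$, with equality only if $|2P-1|=\gamma$ almost surely. The same holds for $P'$. Hence $\E|P+P'-1|\le\gamma$, and equality gives (ii). Assume from now on that this inequality is strict.

Let $Q^*$ give probabilities $\gamma,\delta,\delta,0$ to $00,01,10,11$. Then $\ag(Q^*)=\gamma$ and $\ln(\alpha\Delta)=nH(Q^*)+o(n)$. We claim that, for some $\kappa\in(0,1]$,
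\begin{equation}\label{coupling}
\E\ag(Q_\kappa(P,P'))\le\gamma,\qquad\E H(Q_\kappa(P,P'))\ge H(Q^*).
\end{equation}
For $\kappa=1$ the coordinates are independent, and the expected entropy is at least $2H(\delta)\ge H(Q^*)$. So $\kappa=1$ works unless the first inequality fails.

Suppose it fails. As $\kappa\to0$, the quantity $\ag(Q_\kappa(p,p'))$ tends to its least possible value $|p+p'-1|$. Hence some $\kappa\in(0,1)$ gives equality in the first part of (\ref{coupling}). For this $\kappa$, Lemma \ref{tangent} gives
$$\E H(Q_\kappa(P,P'))=\E\Lambda_\kappa(P,P')-\gamma\ln\kappa\ge\Lambda_\kappa(\delta,\delta)-\gamma\ln\kappa\ge H(Q^*).$$
This proves (\ref{coupling}).

Fix a small $\beta>0$. Mix $Q_\kappa$, taken with weight $1-\beta$, with the distribution of least agreement that has the same means. The mixture has expected agreement less than $\gamma$ and expected entropy at least $(1-\beta)H(Q^*)$.

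In each block, prescribe the numbers of points of the four kinds according to this mixture, with rounding errors $O(1)$. This gives at least $\exp((1-\beta)nH(Q^*)-o(n))$ pairs in $\mk\times\mk'$. The two sets in each pair agree on at most $\sigma$ points, so they are adjacent. Since $\beta$ is arbitrary, (i) follows.
\end{proof}

\end{document}
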